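\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=14cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\ce}{c_{\epsilon}}
\newcommand{\x}{\bar{x}}
\newcommand{\y}{\bar{y}}
\newcommand{\Oe}{\Omega_{\epsilon}}
\newcommand{\Om}{\Omega_{\epsilon}^M}
\newcommand{\Opm}{\Omega_{\epsilon}^{\pm}}
\newcommand{\Spm}{S_{\epsilon}^{\pm}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the error estimates for reaction--diffusion
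processes through thin heterogeneous layers with interface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semilinear reaction--diffusion equation in two bulk domains
joined by a highly diffusive layer whose thickness and period are of order
$\ep$. Gahn, J\"ager and Neuss-Radu constructed two approximations of its
solution and proved error estimates of order $\ep^{1/2}$ and $\ep$ in the
$H^1$-norm. We give a shorter proof of both estimates by splitting the test
function into low and high tangential frequencies. The low frequencies see
only horizontal averages of the oscillating flux, and the high frequencies
are small in $L^2$. No skew-symmetric potentials are constructed, and one
energy inequality yields both estimates. The additional regularity hypotheses
on the macroscopic solution and the second order corrector turn out to be
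unnecessary.
\end{abstract}

\section{Introduction}

Membranes, filters and coatings often regulate the exchange between two much
larger regions. Resolving their microstructure numerically is expensive, so
they are usually replaced by an interface carrying an effective law. One then
needs to know the error caused by this replacement, and how to recover the
oscillating gradients from the effective solution.

We study this question for a reaction--diffusion equation in two bulk domains
$\Opm$ and a layer $\Om$ of thickness $2\ep$ and period $\ep$ between them.
Effective transmission conditions in this geometry were derived in
\cite{NJ,GNK} for several scalings, and asymptotic expansions for elliptic
problems with smooth data go back to \cite{Pan}. Here the capacity,
diffusivity and reaction rate in the layer are of order $\ep^{-1}$, and the
limit model contains a reaction--diffusion equation on the interface.
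For this scaling Gahn, J\"ager and Neuss-Radu \cite{GJN} introduced
approximations of first and second order and proved that their errors are
$O(\ep^{1/2})$ and $O(\ep)$, see \cite[Theorems~4 and~6]{GJN}. (We use the
numbering of the arXiv version.) The model, the correctors and these rates
are theirs. We are not aware of another proof of the two theorems.

The main difficulty is a term of the form $\int v\,b\cdot\nabla\phi$. Here $v$
is a slowly varying amplitude, $\phi$ is a test function, and $b$ is an
oscillating solenoidal field of size one. Following \cite{JKO,NR}, the proof in
\cite{GJN} gains a factor $\ep$ by writing $b$ as the divergence of a
skew-symmetric tensor. One such tensor is built in the cell, with special
boundary conditions. A second one is built in an infinite strip crossing the
layer, which requires a second order corrector to match the normal fluxes and
solvability theory in weighted spaces \cite[Lemmas~19--24]{GJN}. Further
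potentials are used for the reaction terms, and each approximation has its own
energy estimate.

We use instead the projection $P$ onto the tangential frequencies below
$\pi/\ep$. If $v=Pv$, orthogonality allows us to replace $b$ by its horizontal
average when we test with $P\phi$. When we test with $\phi-P\phi$, we
integrate by parts and use that $\phi-P\phi$ is $O(\ep)$ in $L^2$. Because the
layer is highly diffusive, the traces of $\phi-P\phi$ on the interfaces are
$O(\ep)$ as well. Hence the normal fluxes need not match.

The tools have a long history. The operator $P$ is a tangential version of the
smoothing operator of Birman and Suslina \cite{BS1,BS2}, and the orthogonality
we use is familiar from their spectral approach. Smoothing the slow factor of
a corrector to save regularity is also the device of Griso \cite{Gri} and of
Zhikov and Pastukhova \cite{ZP}. Our treatment of the reaction terms by cell
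averages is the usual one in periodic unfolding, cf.\ \cite{Gri}. For error
estimates obtained by a Gelfand transform in some of the variables, see
\cite{Sen} for cylinders and \cite{CV} for thin plates. No theorem from these
works or from \cite{GJN} is used below. Apart from basic facts on Sobolev
spaces, we rely only on the classical elliptic regularity theorem stated in
Section~\ref{sec:corr}.

Section~\ref{sec:micro} contains the microscopic model and
Section~\ref{sec:main} the results. The macroscopic model and the correctors
are described in Sections~\ref{sec:macro} and~\ref{sec:corr}. The estimates are
proved in Section~\ref{sec:err}, and a short appendix supplies the tangential
regularity of the macroscopic solution.

\subsection{Original contributions}

The new points, compared with \cite{GJN}, are:
\begin{enumerate}[label=--]
\item a direct estimate of the oscillating flux, which treats the layer and the
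boundary layers together and needs no auxiliary boundary value problem
(Lemma~\ref{lem:flux});
\item the derivation of both theorems from one energy inequality, without a
priori estimates for the microscopic solution;
\item the removal of all additional regularity hypotheses on the macroscopic
solution, and the observation that the rate $\ep$ does not require the second
order corrector.
\end{enumerate}

\section{The microscopic model}\label{sec:micro}

Let $n\ge2$, $T>0$ and $H,l_1,\dots,l_{n-1}\in\N$, and let $\ep$ run through a
null sequence with $\ep^{-1}\in\N$. We write $x=(\x,x_n)$ and set
$\Sigma:=\prod_{j<n}(0,l_j)$,
\begin{gather*}
\Oe:=\Sigma\times(-H-\ep,H+\ep),\qquad \Om:=\Sigma\times(-\ep,\ep),\qquad
\Spm:=\Sigma\times\{\pm\ep\},\\
\Opm:=\{x\in\Oe:\pm x_n>\ep\},\qquad \Omega^\pm:=\Opm\mp\ep e_n .
\end{gather*}
Functions on $\Opm$ and on the fixed domain $\Omega^\pm$ are identified through
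the shift $x^\pm:=x\mp\ep e_n$. The reference cells are $Y^k:=(0,1)^k$ and
$Z:=Y^{n-1}\times(-1,1)$, and $S^\pm:=Y^{n-1}\times\{\pm1\}$. All functions are
laterally periodic, that is, $\Sigma$ and $Y^{n-1}$ are regarded as tori. The
index $\#$ recalls this. The index $j$ always runs over $1,\dots,n-1$.

The concentration $\ce=(\ce^+,\ce^M,\ce^-)$ solves, for $0<t<T$,
\begin{align*}
\partial_t\ce^\pm-\nabla\cdot(D^\pm\nabla\ce^\pm)
 &=f^\pm\big(t,\tfrac x\ep,\ce^\pm\big) &&\text{in }\Opm,\\
\tfrac1\ep\partial_t\ce^M-\tfrac1\ep\nabla\cdot\big(D^M(\tfrac x\ep)\nabla\ce^M\big)
 &=\tfrac1\ep g^M\big(t,\tfrac x\ep,\ce^M\big) &&\text{in }\Om,\\
\ce^\pm=\ce^M,\qquad D^\pm\nabla\ce^\pm\cdot e_n
 &=\tfrac1\ep D^M(\tfrac x\ep)\nabla\ce^M\cdot e_n &&\text{on }\Spm,
\end{align*}
with zero flux at $x_n=\pm(H+\ep)$ and $\ce(0)=\ce^0$. We put the factor
$\ep^{-1}$ into the scalar product:
\[
(u,v):=\sum_\pm\int_{\Opm}u\cdot v\,dx+\frac1\ep\int_{\Om}u\cdot v\,dx,\qquad
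\|u\|^2:=(u,u),\qquad \|u\|_1^2:=\|u\|^2+\|\nabla u\|^2 .
\]
If $u$ jumps across $\Spm$, its gradient is taken in each subdomain. Let
\[
V:=H^1_\#(\Oe),\qquad V_0:=\{\phi\in V:\ \partial_n\phi=0\text{ in }\Om\}.
\]
An element of $V_0$ is the same as a triple
$(\phi^+,\phi^M,\phi^-)\in H^1_\#(\Omega^+)\times H^1_\#(\Sigma)\times
H^1_\#(\Omega^-)$ with $\phi^\pm|_{x_n=0}=\phi^M$. For such a triple
$\|\phi\|^2=\sum_\pm\|\phi^\pm\|^2_{L^2(\Omega^\pm)}+2\|\phi^M\|^2_{L^2(\Sigma)}$,
and similarly for the gradient. Thus on $V_0$ the norms do not depend on $\ep$.

\medskip
\noindent\textbf{Assumptions on the data.} These are the basic assumptions
of \cite{GJN}.
\begin{enumerate}[label=(A\arabic*)]
\item The matrices $D^\pm\in\R^{n\times n}$ and
$D^M\in C^{0,1}_\#(\overline Z)^{n\times n}$ are symmetric, with eigenvalues
bounded below by some $\alpha>0$.
\item The functions $f^\pm(t,y,z)$ are continuous on $[0,T]\times\R^n\times\R$,
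$Y^n$-periodic in $y$, and uniformly Lipschitz in $z$.
\item The function $g^M(t,y,z)$ is continuous on
$[0,T]\times\overline Z\times\R$, $Y^{n-1}$-periodic in $\y$, and uniformly
Lipschitz in $z$.
\item We have $\ce^0\in V$ and $\|\ce^0\|_1\le C$, and there is a triple
$c^0\in V_0$, independent of $\ep$, with $\|\ce^0-c^0\|\le C\ep$.
\end{enumerate}
In particular $|f^\pm|,|g^M|\le C(1+|z|)$. From now on $C$ depends only on
$n,\Sigma,H,T,D^\pm,D^M$, the Lipschitz and growth constants of $f^\pm$ and
$g^M$, the constant in (A4), and the cut-off function $\psi$ of
Section~\ref{sec:corr}.

\medskip
\noindent\textbf{Weak formulation.} Define
\[
A:=\begin{cases}D^\pm&\text{in }\Opm,\\ D^M(\frac x\ep)&\text{in }\Om,\end{cases}
\qquad
F(z):=\begin{cases}f^\pm(t,\frac x\ep,z)&\text{in }\Opm,\\
g^M(t,\frac x\ep,z)&\text{in }\Om.\end{cases}
\]
The weak solution is the function $\ce\in L^2((0,T),V)\cap H^1((0,T),L^2(\Oe))$
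with $\ce(0)=\ce^0$ and, for almost every $t$,
\begin{equation}\label{eq:micro}
(\partial_t\ce,\phi)+(A\nabla\ce,\nabla\phi)=(F(\ce),\phi)
\qquad\text{for all }\phi\in V.
\end{equation}
Both this problem and the macroscopic problem \eqref{eq:macro} have a symmetric
elliptic form, a Lipschitz nonlinearity and initial values in the form domain.
Their unique solvability is classical.

\section{Main results}\label{sec:main}

Let $c_0=(c_0^+,c_0^M,c_0^-)$ be the macroscopic solution of
Section~\ref{sec:macro}, and let $c_1^M$, $c_1^{\pm,\bl}$, $c_2^M$ be the
correctors of Section~\ref{sec:corr}. Errors are measured in the norm
\[
\|u\|_E:=\sum_\pm\|u^\pm\|_{L^2((0,T),H^1(\Omega^\pm))}
+\frac1{\sqrt\ep}\|u^M\|_{L^2((0,T),H^1(\Om))},
\]
which is equivalent to $(\int_0^T\|u\|_1^2\,dt)^{1/2}$ with absolute constants.
We put
\[
N(t):=1+\|c_0(t)\|_1+\|\partial_tc_0(t)\|,\qquad K:=\|N\|_{L^2(0,T)} .
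\]
The number $K$ is independent of $\ep$, and it is finite by the definition of a
weak solution.

\subsection{The first order approximation}

The first approximation corrects $c_0$ in the layer only:
\[
c_{\ep,\app,1}:=\begin{cases}
c_0^\pm(t,x)&\text{in }\Omega^\pm,\\
c_0^M(t,\x)+\ep c_1^M(t,\x,\frac x\ep)&\text{in }\Om .
\end{cases}
\]

\begin{theorem}\label{thm:1}
Under \textup{(A1)--(A4)} we have $\|\ce-c_{\ep,\app,1}\|_E\le CK\sqrt\ep$.
\end{theorem}

\subsection{The second order approximation}

The second approximation includes the boundary layers:
\[
c_{\ep,\app,2}:=\begin{cases}
c_0^\pm(t,x)+\ep c_1^{\pm,\bl}(t,x,\frac x\ep)&\text{in }\Omega^\pm,\\
c_0^M(t,\x)+\ep c_1^M(t,\x,\frac x\ep)+\ep^2c_2^M(t,\x,\frac x\ep)&\text{in }\Om .
\end{cases}
\]

\begin{theorem}\label{thm:2}
Under \textup{(A1)--(A4)} we have $\|\ce-c_{\ep,\app,2}\|_E\le CK\ep$. The same
estimate holds if the term $\ep^2c_2^M$ is omitted.
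\end{theorem}

\begin{remark}
These statements contain \cite[Theorems~4 and~6]{GJN}, including the bounds on
the constants. There it is assumed in addition that $c_0^\pm$ and $c_0^M$ belong
to $L^2((0,T),H^2)$, together with $\nabla_{\x}c_0^\pm\in L^\infty$ in the first
theorem and $\partial_tc_0^\pm,\partial_tc_0^M\in L^2((0,T),H^1)$ in the second.
The constants given there are $C$ times a sum which dominates $1$, the
$L^2((0,T),H^2)$-norms of $c_0^\pm,c_0^M$, and the $L^2$-norms of their time
derivatives. Such a sum dominates $K$ up to a constant.
\end{remark}

\section{The zeroth order macroscopic model}\label{sec:macro}

With the cell solutions $w^M_{j,1}$ of \eqref{eq:cell1} below, the effective
diffusion matrix is
\[
D^{M,*}_{jk}:=\frac1{|Z|}\int_ZD^M(\nabla w^M_{j,1}+e_j)\cdot
(\nabla w^M_{k,1}+e_k)\,dy,\qquad j,k<n .
\]
We extend it to an $n\times n$ matrix by a zero row and a zero column, and define
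\[
A_0:=\begin{cases}D^\pm&\text{in }\Opm,\\ D^{M,*}&\text{in }\Om,\end{cases}
\qquad
F_0(z):=\begin{cases}\int_{Y^n}f^\pm(t,y,z)\,dy&\text{in }\Opm,\\[2pt]
\frac1{|Z|}\int_Zg^M(t,y,z)\,dy&\text{in }\Om.\end{cases}
\]
The macroscopic solution is the function
$c_0\in L^2((0,T),V_0)\cap H^1((0,T),L^2(\Oe))$ with $c_0(0)=c^0$ and, for
almost every $t$,
\begin{equation}\label{eq:macro}
(\partial_tc_0,\phi)+(A_0\nabla c_0,\nabla\phi)=(F_0(c_0),\phi)
\qquad\text{for all }\phi\in V_0 .
\end{equation}
Since $\ep^{-1}\int_{-\ep}^\ep dx_n=2=|Z|$, this problem for the triple
$(c_0^+,c_0^M,c_0^-)$ does not depend on $\ep$. It is the weak form of the limit
model of \cite{GNK,GJN}, namely
\begin{align*}
\partial_tc_0^\pm-\nabla\cdot(D^\pm\nabla c_0^\pm)&=\int_{Y^n}f^\pm(t,y,c_0^\pm)\,dy
&&\text{in }\Omega^\pm,\\
|Z|\big(\partial_tc_0^M-\nabla_{\x}\cdot(D^{M,*}\nabla_{\x}c_0^M)\big)
&=\int_Zg^M(t,y,c_0^M)\,dy-\sum_\pm D^\pm\nabla c_0^\pm\cdot\nu^\pm
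&&\text{on }\Sigma,
\end{align*}
with $c_0^\pm=c_0^M$ on $\Sigma$ and zero flux at $x_n=\pm H$. Here
$\nu^\pm:=\mp e_n$.

We need only tangential regularity, which is proved in Appendix~\ref{sec:reg}.

\begin{proposition}\label{prop:reg}
For almost every $t$ and all $j<n$ we have $\partial_jc_0(t)\in V_0$ and
$\|\partial_jc_0(t)\|_1\le CN(t)$.
\end{proposition}

\section{Corrector terms}\label{sec:corr}

\noindent\textbf{Cell and boundary layer problems.} The function
$w^M_{j,1}\in H^1_\#(Z)$ has mean zero and satisfies
\begin{equation}\label{eq:cell1}
\int_ZD^M(\nabla w^M_{j,1}+e_j)\cdot\nabla\varphi\,dy=0
\qquad\text{for all }\varphi\in H^1_\#(Z).
\end{equation}
On the half-strips $Y^\pm:=Y^{n-1}\times\{\pm y_n>0\}$, the boundary layers are
the laterally periodic solutions of\footnote{The datum is printed as
$w^M_{j,1}(\y,1)$ for both signs in the arXiv version of \cite{GJN}. The
continuity across $S_\ep^-$ which is stated and used there requires
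$w^M_{j,1}(\y,\pm1)$.}
\begin{equation}\label{eq:bl}
\nabla\cdot(D^\pm\nabla w^{\pm,\bl}_{j,1})=0,\qquad
w^{\pm,\bl}_{j,1}(\y,0)=w^M_{j,1}(\y,\pm1),\qquad
\nabla w^{\pm,\bl}_{j,1}\in L^2(Y^\pm).
\end{equation}
Finally, $w^M_{j,2}\in H^1_\#(Z)$ has mean zero and solves
\begin{equation}\label{eq:cell2}
\nabla\cdot(D^M\nabla w^M_{j,2})=0\ \text{ in }Z,\qquad
D^M\nabla w^M_{j,2}\cdot e_n=D^\pm\nabla w^{\pm,\bl}_{j,1}(\y,0)\cdot e_n
\ \text{ on }S^\pm .
\end{equation}

Fix $p\in(n,\infty)$. We use the following classical theorem, see
\cite[Section~2.4]{Grisvard}. It is local and therefore applies in the
laterally periodic setting.
\begin{quote}
\textbf{(R)} Let $W=Y^{n-1}\times(a,b)$ be a bounded slab and let
$D\in C^{0,1}_\#(\overline W)^{n\times n}$ be symmetric and coercive. Let
$w\in H^1_\#(W)$ be a weak solution of $\nabla\cdot(D\nabla w)=h\in L^p(W)$,
with Dirichlet data in $W^{2-1/p,p}$ or conormal data in $W^{1-1/p,p}$ on the
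two faces. Then $w\in W^{2,p}(W)\subset C^1(\overline W)$.
\end{quote}

\begin{lemma}\label{lem:corr}
The problems \eqref{eq:cell1}--\eqref{eq:cell2} are uniquely solvable, and
$w^M_{j,1},w^M_{j,2}\in W^{2,p}(Z)$. The function $w=w^{\pm,\bl}_{j,1}$ is of
class $W^{2,p}$ on bounded parts of $Y^\pm$, and for some $\omega>0$
\begin{equation}\label{eq:decay}
|w|\le C,\qquad |\nabla w(y)|\le Ce^{-\omega|y_n|},\qquad
\int_{Y^{n-1}}\nabla w(\y,y_n)\,d\y=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $w^M_{j,1}$ apply the Lax--Milgram lemma and (R). For \eqref{eq:bl} it
suffices, by reflection, to treat the upper sign. Write
$D^+=\big(\begin{smallmatrix}D'&d\\ d^T&d_n\end{smallmatrix}\big)$. The Fourier
coefficient of $w$ with frequency $\xi\in2\pi\Z^{n-1}$ must solve
$d_n\hat w''+2i(d\cdot\xi)\hat w'-(D'\xi\cdot\xi)\hat w=0$. The characteristic
exponents are
\[
d_n^{-1}\Big(-i\,d\cdot\xi\pm\sqrt{d_nD'\xi\cdot\xi-(d\cdot\xi)^2}\Big),
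\]
and the radicand is at least $\alpha^2|\xi|^2$. The condition
$\nabla w\in L^2$ selects the decaying solution for $\xi\ne0$ and the constant
one for $\xi=0$. Thus
\[
w(y)=\sum_\xi\gamma_\xi\,e^{i\xi\cdot\y-\lambda_\xi y_n},\qquad
C^{-1}|\xi|\le\operatorname{Re}\lambda_\xi\le|\lambda_\xi|\le C|\xi|,
\]
where $\gamma_\xi$ are the Fourier coefficients of $w^M_{j,1}(\cdot,1)$.
Conversely, this series solves \eqref{eq:bl}, since
$\sum|\xi||\gamma_\xi|^2<\infty$ by the trace theorem. It is smooth for $y_n>0$,
and it gives the identity in \eqref{eq:decay} as well as both bounds for
$y_n\ge1$. On $Y^{n-1}\times(0,1)$ we apply (R).

By \eqref{eq:decay} the data in \eqref{eq:cell2} have mean zero, and they are
traces of $W^{1,p}$-functions. So the Lax--Milgram lemma and (R) apply to
$w^M_{j,2}$ as well.
\end{proof}

\noindent\textbf{The correctors.} Fix $\psi\in C_0^\infty(-H,H)$ with
$0\le\psi\le1$ and $\psi=1$ near $0$. The correctors of \cite{GJN} are
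\[
c_k^M:=\sum_j\partial_jc_0^M(t,\x)\,w^M_{j,k}(y)\quad(k=1,2),\qquad
c_1^{\pm,\bl}:=\psi(x_n)\sum_j\partial_jc_0^\pm(t,x)\,w^{\pm,\bl}_{j,1}(y).
\]
We combine those of first order into functions on $\Oe$. Let
\[
\chi_j(x):=\begin{cases}w^{\pm,\bl}_{j,1}(x^\pm/\ep)&\text{in }\Opm,\\
w^M_{j,1}(x/\ep)&\text{in }\Om,\end{cases}
\qquad
\psi_\ep(x_n):=\begin{cases}\psi(x_n\mp\ep)&\text{in }\Opm,\\
1&\text{in }\Om,\end{cases}
\]
and $a_j:=\psi_\ep\partial_jc_0$. The function $\chi_j$ is continuous across
$\Spm$ and hence Lipschitz on $\Oe$. Lemma~\ref{lem:corr} and
Proposition~\ref{prop:reg} give
\begin{equation}\label{eq:chi}
|\chi_j|+\ep|\nabla\chi_j|\le C,\qquad a_j\in V_0,\qquad\|a_j\|_1\le CN .
\end{equation}
Without the term $\ep^2c_2^M$, the second approximation is
\[
\widehat c_\ep:=c_0+\ep\sum_j\chi_ja_j .
\]

\noindent\textbf{The oscillating flux.} A function on $\Oe$ is called
\emph{$\ep$-periodic} if it has period $\ep$ in $x_1,\dots,x_{n-1}$. Horizontal
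averages are denoted by $\av h(x_n):=|\Sigma|^{-1}\int_\Sigma h(\x,x_n)\,d\x$.

\begin{lemma}\label{lem:b}
The field $b_j:=(A-A_0)e_j+\ep A\nabla\chi_j$ is $\ep$-periodic with
$|b_j|\le C$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item In each of the three subdomains, $b_j$ is of class $H^1$ and
$\nabla\cdot b_j=0$. Its normal trace on $\Spm$, taken from the layer, vanishes.
\item In $\Opm$ we have $\av{b_j}=0$. In the layer, $\av{b_j}\cdot e_n=0$ and
$\int_{-\ep}^\ep\av{b_j}\,dx_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Opm$ we have $b_j=D^\pm(\nabla w^{\pm,\bl}_{j,1})(x^\pm/\ep)$, and the
claims follow from \eqref{eq:bl} and Lemma~\ref{lem:corr}. In the layer,
$b_j=q(x/\ep)-D^{M,*}e_j$ with $q:=D^M(\nabla w^M_{j,1}+e_j)\in W^{1,p}(Z)^n$.
So (a) is the strong form of \eqref{eq:cell1}. Test functions $\varphi(y_n)$ in
\eqref{eq:cell1} show that $q\cdot e_n$ has zero horizontal averages. The test
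function $w^M_{k,1}$ shows that $|Z|^{-1}\int_Zq\cdot e_k\,dy=D^{M,*}_{jk}$ for
$k<n$. As $D^{M,*}$ is symmetric, this proves (b).
\end{proof}

\section{Error estimates}\label{sec:err}

We use three elementary operators. Expand $u\in L^2(\Oe)$ as
$\sum_\xi\hat u_\xi(x_n)e^{i\xi\cdot\x}$, where $\xi_j\in(2\pi/l_j)\Z$, and set
\[
Pu:=\sum_{|\xi|_\infty<\pi/\ep}\hat u_\xi(x_n)e^{i\xi\cdot\x},\qquad Qu:=u-Pu .
\]
These are orthogonal projections for $(\cdot,\cdot)$. They preserve real
functions, map $V$ and $V_0$ into themselves, and commute with derivatives and
with multiplication by functions of $x_n$. Next, let
\[
J\phi(x):=\int_0^{x_n}\mathbf 1_{(-\ep,\ep)}(s)\,\partial_n\phi(\x,s)\,ds .
\]
If $\phi$ is smooth, then $J\phi$ is Lipschitz and $\phi-J\phi\in V_0$. Finally,
$\Opm$ is tiled by the cells $\ep(k+Y^n)$ with $k\in\Z^n$, and $\Om$ by the cells
$\ep(k+Z)$ with $k\in\Z^{n-1}\times\{0\}$. Let $\M u$ be equal on each cell to
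the mean of $u$ over that cell. Then $\|\M u\|\le\|u\|$.

\begin{lemma}\label{lem:tools}
Let $u,v\in L^2(\Oe)$ and $\phi\in V$, and let $h$ be bounded and
$\ep$-periodic. Then
\begin{gather}
(hPu,Pv)=(\av hPu,v),\label{eq:orth}\\
\|Q\phi\|\le\ep\|\nabla\phi\|,\qquad \ep\|\partial_jPu\|\le\pi\|u\|,\label{eq:PQ}\\
\|J\phi\|+\|\phi-\M\phi\|\le C\ep\|\nabla\phi\|,\label{eq:JM}\\
\|\phi\|_{L^2(\Spm)}\le\|\phi\|+2\ep\|\partial_n\phi\|.\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $x_n$, the frequencies of the product $Pu\,Pv$ satisfy
$|\xi|_\infty<2\pi/\ep$, whereas those of $h-\av h$ lie in
$(2\pi/\ep)\Z^{n-1}\setminus\{0\}$. Hence
$(hPu,Pv)=(\av hPu,Pv)=(\av hPu,v)$. Parseval's identity gives \eqref{eq:PQ}, and
the Poincar\'e inequality on each cell gives the bound for $\phi-\M\phi$.

Put $I(\x):=\int_{-\ep}^\ep|\partial_n\phi(\x,s)|^2ds$, so that
$\int_\Sigma I\,d\x\le\ep\|\partial_n\phi\|^2$. From $|J\phi|^2\le\ep I$ we get
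$\|J\phi\|^2\le(2H+2)\ep^2\|\partial_n\phi\|^2$. For $|s|<\ep$ we have
$|\phi(\x,\pm\ep)|^2\le2|\phi(\x,s)|^2+4\ep I(\x)$. Averaging in $s$ and
integrating over $\Sigma$ gives \eqref{eq:trace}.
\end{proof}

We compare $\ce$ with the smoothed approximation
\[
u_\ep:=c_0+\ep\sum_j\chi_jv_j,\qquad v_j:=Pa_j=\partial_jP(\psi_\ep c_0).
\]
Here $v_j\in V_0$ and $\|v_j\|_1\le CN$. Since $\chi_j$ is Lipschitz and
$\partial_jP$ is bounded on $L^2$, we have
$u_\ep\in L^2((0,T),V)\cap H^1((0,T),L^2(\Oe))$. Thus $\ce-u_\ep$ is an
admissible test function. For $\phi\in V$ define the residual
\[
\Delta(\phi):=(\partial_tu_\ep,\phi)+(A\nabla u_\ep,\nabla\phi)-(F(c_0),\phi).
\]
In the bulk domains $A=A_0$, while in the layer $\partial_nc_0=0$ and
$\partial_jc_0=v_j+Qa_j$. Therefore
\[
A\nabla u_\ep=A_0\nabla c_0+\sum_jv_jb_j+r,\qquad
r:=\sum_j\big[(Qa_j)(A-A_0)e_j+\ep\chi_jA\nabla v_j\big],
\]
and $\|r\|\le C\ep N$ by \eqref{eq:chi} and \eqref{eq:PQ}. With
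$\Delta_0(\phi):=(\partial_tc_0-F_0(c_0),\phi)+(A_0\nabla c_0,\nabla\phi)$ we obtain
\begin{equation}\label{eq:res}
\begin{aligned}
\Delta(\phi)={}&\Delta_0(\phi)+\ep\sum_j(\chi_j\partial_tv_j,\phi)
+(F_0(c_0)-F(c_0),\phi)\\
&+\sum_j(v_jb_j,\nabla\phi)+(r,\nabla\phi).
\end{aligned}
\end{equation}
The next four lemmas bound the first four terms. They hold for almost every $t$
and all $\phi\in V$. By density we may assume in the proofs that $\phi$ is
smooth.

\begin{lemma}[Estimate for the reduction to an interface]\label{lem:red}
$|\Delta_0(\phi)|\le C\ep N\|\nabla\phi\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:macro}, $\Delta_0$ vanishes on $V_0$, so
$\Delta_0(\phi)=\Delta_0(J\phi)$. The product
$(A_0\nabla c_0\cdot e_n)\,\partial_nJ\phi$ is zero, because the first factor
vanishes in the layer and the second one outside it. Tangential integration by
parts gives
\[
\Delta_0(\phi)=\Big(\partial_tc_0-F_0(c_0)
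-\sum_jA_0\nabla\partial_jc_0\cdot e_j,\ J\phi\Big).
\]
The first entry has norm at most $CN$, by Proposition~\ref{prop:reg}, the linear
growth of $F_0$ and $\|1\|^2=(2H+2)|\Sigma|$. Now use \eqref{eq:JM}.
\end{proof}

\begin{lemma}[Estimate for the time derivative]\label{lem:time}
$|(\chi_j\partial_tv_j,\phi)|\le CN\|\nabla\phi\|$.
\end{lemma}

\begin{proof}
We have $\partial_tv_j=\partial_jPu$ with $u:=\psi_\ep\partial_tc_0$ and
$\|u\|\le N$. Split $\phi=Q\phi+P\phi$. By \eqref{eq:orth} and an integration by
parts in $x_j$,
\[
(\chi_j\partial_jPu,\phi)=(\chi_j\partial_jPu,Q\phi)-(\av{\chi_j}Pu,\partial_j\phi).
\]
By \eqref{eq:chi} and \eqref{eq:PQ}, both terms are bounded by
$C\|u\|\|\nabla\phi\|$.
\end{proof}

\begin{lemma}[Estimate for the reaction terms]\label{lem:reac}
$|(F_0(c_0)-F(c_0),\phi)|\le C\ep N\|\phi\|_1$.
\end{lemma}

\begin{proof}
Let $G:=F_0-F$. For each $z\in\R$, the function $G(z)$ has mean zero on every
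cell. Hence $(G(\M c_0),\M\phi)=0$, and
\[
(G(c_0),\phi)=(G(c_0),\phi-\M\phi)+(G(c_0)-G(\M c_0),\M\phi).
\]
We have $\|G(c_0)\|\le CN$ and $\|G(c_0)-G(\M c_0)\|\le C\|c_0-\M c_0\|$, so the
claim follows from \eqref{eq:JM}.
\end{proof}

\begin{lemma}[Estimate for the oscillating flux]\label{lem:flux}
$|(v_jb_j,\nabla\phi)|\le C\ep N\|\nabla\phi\|$.
\end{lemma}

\begin{proof}
We drop the index $j$ and again split $\phi=Q\phi+P\phi$.

\emph{Step 1 (High frequencies).} We integrate by parts in each subdomain. By
Lemma~\ref{lem:b}(a), and since $v$ vanishes near $x_n=\pm(H+\ep)$,
\[
(vb,\nabla Q\phi)=-(b\cdot\nabla v,Q\phi)
+\sum_\pm\int_{\Spm}(b^\pm\cdot\nu^\pm)\,v\,Q\phi\,d\sigma .
\]
Here $b^\pm$ is the trace from $\Opm$. The layer contributes no boundary term, so
no factor $\ep^{-1}$ appears in the sum. From \eqref{eq:trace} and \eqref{eq:PQ}
we get
\[
\|Q\phi\|\le\ep\|\nabla\phi\|,\qquad
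\|Q\phi\|_{L^2(\Spm)}\le3\ep\|\nabla\phi\|,\qquad
\|v\|_{L^2(\Spm)}\le3\|v\|_1 .
\]
As $|b|\le C$, it follows that $|(vb,\nabla Q\phi)|\le C\ep\|v\|_1\|\nabla\phi\|$.

\emph{Step 2 (Low frequencies).} We have
\[
(vb,\nabla P\phi)=(v\av b,\nabla\phi)=-(\av b\cdot\nabla v,\phi)
=-(\av b\cdot\nabla v,J\phi).
\]
The first equality is \eqref{eq:orth}, because $v=Pv$. The other two use
Lemma~\ref{lem:b}(b). The second is an integration by parts in $\x$, since
$\av b$ is tangential and depends on $x_n$ only. The third holds because $\av b$
vanishes outside the layer and has integral zero across it, whereas $\nabla v$
and $\phi-J\phi$ do not depend on $x_n$ in the layer. By \eqref{eq:JM}, the last
expression is bounded by $C\ep\|v\|_1\|\nabla\phi\|$.
\end{proof}

We can now prove the energy estimate on which both theorems rest.

\begin{proposition}\label{prop:energy}
We have $\sup_{0\le t\le T}\|\ce-u_\ep\|+\|\ce-u_\ep\|_E\le CK\ep$.
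\end{proposition}

\begin{proof}
By \eqref{eq:res} and Lemmas~\ref{lem:red}--\ref{lem:flux},
$|\Delta(\phi)|\le C\ep N\|\phi\|_1$. Let $\theta:=\ce-u_\ep$. By
\eqref{eq:chi} we have $\|\ce-c_0\|\le\|\theta\|+C\ep N$. Testing
\eqref{eq:micro} with $\theta$ gives
\begin{align*}
\frac12\frac d{dt}\|\theta\|^2+(A\nabla\theta,\nabla\theta)
&=(F(\ce)-F(c_0),\theta)-\Delta(\theta)\\
&\le C\|\theta\|^2+C\ep N\|\theta\|_1 .
\end{align*}
By (A1) and Young's inequality,
\[
\frac d{dt}\|\theta\|^2+\alpha\|\theta\|_1^2\le C\|\theta\|^2+C\ep^2N^2 .
\]
For the initial value, (A4) and \eqref{eq:PQ} yield
\begin{equation}\label{eq:init}
\|\partial_jPc^0\|\le\|\partial_j\ce^0\|+\frac\pi\ep\|c^0-\ce^0\|\le C,
\end{equation}
and hence $\|\theta(0)\|\le\|\ce^0-c^0\|+C\ep\sum_j\|\partial_jPc^0\|\le C\ep$.
Since $K\ge\sqrt T$, Gronwall's inequality proves the claim.
\end{proof}

The smoothing is easily removed. We have
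$\widehat c_\ep-u_\ep=\ep\sum_j\chi_jQa_j$, and by \eqref{eq:chi} and
\eqref{eq:PQ}
\[
\|\ep\chi_jQa_j\|_1\le C\big(\|Qa_j\|+\ep\|Qa_j\|_1\big)\le C\ep N .
\]
Together with Proposition~\ref{prop:energy} this gives
\begin{equation}\label{eq:hat}
\|\ce-\widehat c_\ep\|_E\le CK\ep .
\end{equation}

\subsection{Error estimate for the first order approximation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The difference $\widehat c_\ep-c_{\ep,\app,1}$ vanishes in the layer and equals
$\ep\sum_j\chi_ja_j$ in $\Opm$. By the trace inequality on horizontal slices of
$\Opm$, we have $\|a_j(\cdot,x_n)\|_{L^2(\Sigma)}\le C\|a_j\|_{H^1(\Opm)}\le CN$.
Hence \eqref{eq:decay} and \eqref{eq:chi} give
\[
\|\ep\chi_ja_j\|^2_{H^1(\Opm)}\le C\ep^2N^2+CN^2\int_0^He^{-2\omega s/\ep}\,ds
\le C\ep N^2 .
\]
Integrate in time and add \eqref{eq:hat}.
\end{proof}

\subsection{Error estimate for the second order approximation}

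\begin{proof}[Proof of Theorem~\ref{thm:2}]
The second assertion is \eqref{eq:hat}. The difference
$c_{\ep,\app,2}-\widehat c_\ep$ vanishes in $\Opm$ and equals
$\ep^2\sum_jw^M_{j,2}(x/\ep)\,a_j$ in the layer. Since
$w^M_{j,2}\in C^1(\overline Z)$,
\[
\|c_{\ep,\app,2}-\widehat c_\ep\|_1\le C\sum_j\big(\ep\|a_j\|+\ep^2\|a_j\|_1\big)
\le C\ep N .
\]
Square, integrate in time and use \eqref{eq:hat}.
\end{proof}

\begin{remark}
The uniform-in-time bounds of \cite[Theorems~27 and~29]{GJN} follow as well. By
Proposition~\ref{prop:reg},
$\frac d{dt}\|\partial_jPc_0\|^2=-2(\partial_tc_0,\partial_j^2Pc_0)\le CN^2$.
With \eqref{eq:init} this gives $\sup_t\|\partial_jPc_0\|\le CK$. The norm on
$V_0$ does not depend on $\ep$, so letting $\ep\to0$ yields
$\sup_t\|\partial_jc_0\|\le CK$. Thus every term added to $c_0$ above has norm at
most $CK\ep$, uniformly in time, and Proposition~\ref{prop:energy} implies
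\[
\sup_{0\le t\le T}\big(\|\ce-c_0\|+\|\ce-c_{\ep,\app,1}\|
+\|\ce-c_{\ep,\app,2}\|\big)\le CK\ep .
\]
\end{remark}

\section{Conclusion and outlook}

Both error estimates come from the single bound \eqref{eq:hat} for the continuous
approximation $\widehat c_\ep$. Removing its boundary layers costs
$O(\ep^{1/2})$, and adding the second order corrector costs $O(\ep)$. In
particular, the cell problem \eqref{eq:cell2} need not be solved to reach the
rate $\ep$.

The proof uses the flat, laterally periodic geometry of the model to define $P$.
It uses the high diffusivity of the layer in \eqref{eq:trace} and in the bound
for $J$. Curved layers and the weaker diffusivities of \cite{GNK,NJ} would
require changes at these points and are not treated here.

\appendix

\section{Tangential regularity of the macroscopic solution}\label{sec:reg}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $\xi\in\R^{n-1}\times\{0\}$ and $w:=\sum_j\xi_jw^M_{j,1}$. By periodicity
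$\int_Z\xi\cdot\nabla w\,dy=0$, and so
\[
D^{M,*}\xi\cdot\xi\ge\frac\alpha{|Z|}\int_Z|\xi+\nabla w|^2\,dy\ge\alpha|\xi|^2 .
\]
Thus $(A_0\nabla\phi,\nabla\phi)\ge\alpha\|\nabla\phi\|^2$ for $\phi\in V_0$.

Let $P_m$ be the projection onto the frequencies $|\xi|_\infty<m$. Put
$z_j:=\partial_jP_mc_0\in V_0$ and test \eqref{eq:macro} with
$-\partial_jz_j\in V_0$. Since $A_0$ depends on $x_n$ only,
\[
\alpha\|\nabla z_j\|^2\le(A_0\nabla z_j,\nabla z_j)
=(\partial_tc_0-F_0(c_0),\partial_jz_j)\le CN\|\nabla z_j\| .
\]
Also $\|z_j\|\le N$, so $\|z_j\|_1\le CN$ uniformly in $m$. As $m\to\infty$, the
functions $z_j$ converge to $\partial_jc_0$ in $L^2$, and hence weakly in $V_0$.
The bound passes to the limit.
\end{proof}

\end{document}
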